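\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsthm,amsfonts,mathtools,MnSymbol}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{claim}{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\MM{\mathbb{M}}
\newcommand\K{\mathrm{K}}
\renewcommand\k{\mathrm{k}}
\renewcommand\O{\mathcal{O}}
\newcommand\m{\mathfrak{m}}
\newcommand\G{\mathcal{G}}
\newcommand\Geq{\Gamma^{\mathrm{eq}}}
\newcommand\RV{\mathrm{RV}}
\newcommand\rv{\mathrm{rv}}
\newcommand\val{\mathrm{v}}
\newcommand\res{\mathrm{res}}
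\newcommand\red{\mathrm{red}}
\newcommand\Lin{\mathrm{Lin}}
\newcommand\Int{\mathrm{Int}}
\newcommand\acl{\mathrm{acl}}
\newcommand\dcl{\mathrm{dcl}}
\newcommand\tp{\mathrm{tp}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\ACVF{\mathrm{ACVF}}
\newcommand\alg[1]{#1^{\mathrm{a}}}
\newcommand\ur[1]{#1^{\mathrm{ur}}}
\newcommand\lind{\downfree^{\Lin}}
\newcommand\imp{\ensuremath{\Rightarrow}}

\title{Residual domination for imaginaries in henselian valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in any henselian valued field of equicharacteristic zero, a type of imaginary elements over an algebraically closed set of imaginaries is dominated by the sets internal to the residue field if and only if it is orthogonal to the value group. There is no restriction on the sort, the value group or the residue field, and the equivalence persists in valued fields with operators. We also show that residual domination in the generalized geometric sorts can be tested in the maximal unramified extension. This case was left open by Cubides Kovacsics, Rideau-Kikuchi and Vicar\'ia.
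\end{abstract}

\section{Introduction}

In $\ACVF$, a global invariant type is stably dominated exactly when it is orthogonal to the value group $\Gamma$, and exactly when it is generically stable \cite{HHM,HL}. This theorem underlies the work of Hrushovski and Loeser on Berkovich spaces. It holds in every imaginary sort, so it applies to quotients as well as to varieties.

In a general henselian field of equicharacteristic zero, domination by the residue field $\k$ takes the place of stable domination. It was studied over models and subfields in \cite{EHM,Vic,EHS}. Mutlu and Wang \cite{MW} proved that, for field points over an algebraically closed base consisting of field points, it is equivalent to stable domination in the algebraic closure. The work closest to this paper is that of Cubides Kovacsics, Rideau-Kikuchi and Vicar\'ia \cite[Theorem~7.1]{CRV}, who allow imaginary bases. They require $\Gamma$ to be dense with their property (D), or discrete, pure and of bounded regular rank. Their theorem concerns field points and extends to the geometric sorts of $\ACVF$. They leave open the case of the generalized geometric sorts $\G$, which code definable modules over the valuation ring \cite[Remark~7.4]{CRV}.

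Here we treat all imaginaries and all value groups. Two definitions need care.
\begin{itemize}
\item In \cite{CRV}, the dominating information lies in a family $\Lin_A$ of $\k$-vector spaces. We call that notion \emph{linear domination}. It can fail even for imaginaries of $\k$ (Example~\ref{ex:PAC}). For \emph{residual domination} we keep the independence relation of \cite{CRV}, and allow the dominating information to lie in any $A$-definable $\k$-internal set.
\item A type need not have an invariant completion. We call it \emph{orthogonal to $\Gamma$} if it lies in an invariant \emph{partial} type none of whose realizations enlarges $\Geq$.
\end{itemize}
Precise statements are in Definition~\ref{def:dom}. The following combines Theorem~\ref{main}, Proposition~\ref{geompart} and Theorem~\ref{geom}.

\begin{theorem*}
Let $M$ be any henselian valued field of equicharacteristic zero, let $A=\acl^{\mathrm{eq}}(A)$ and let $a$ be any tuple of imaginaries. The following are equivalent:
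\begin{enumerate}[(i)]
\item $\tp(a/A)$ is residually dominated;
\item $\tp(a/A)$ is orthogonal to $\Gamma$;
\item $\Geq(Aa)\subseteq A$, and the type of $\G(\acl^{\mathrm{eq}}(Aa))$ over $\G(A)$ is linearly dominated in the maximal unramified extension $\ur M$.
\end{enumerate}
If $a$ lies in $\G$, they are also equivalent to linear domination of $\tp(a/A)$ in $M$, and to linear domination of the type of $a$ over $\G(A)$ in $\ur M$.
\end{theorem*}

The last assertion is the comparison with $\ur M$ left open in \cite[Remark~7.4]{CRV}. For field points, $\ur M$ can be replaced by the algebraic closure (Proposition~\ref{field}). The equivalence of (i) and (ii) also holds in the valued difference and differential fields listed in \cite[Remark~8.1]{CRV}, for all their imaginaries and without the invariance clause of \cite[Theorem~8.2(i)]{CRV}. It holds as well in finitely ramified fields with perfect residue field, but not in all henselian fields of characteristic zero (Example~\ref{ex:Cohen}). Finally, when $\k$ is stable, we determine which generically stable types of imaginaries are residually dominated (Corollary~\ref{genst}).

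The proof in \cite{CRV} goes through the classification of imaginaries of \cite{RV} and the descent theorem of \cite{SV}. We use neither, but we borrow several ideas. Describing types by valuations on spaces of polynomials is due to Hrushovski and Johnson \cite{Hru14,Joh}, and separated bases go back to Baur. Hils and Rideau-Kikuchi \cite{HR}, followed by \cite{RV}, construct invariant quantifier free types under assumptions on $\Gamma$, and control their completions by leading terms and $\k$-vector spaces. Domination by $\k$-internal sets was proposed in \cite{HHM}. We show that invariant quantifier free types exist in every definably spherically complete expansion of a valued field (Proposition~\ref{exist}). Their lifts of an imaginary to the field need not be orthogonal to $\Gamma$. The main point (Lemmas~\ref{adapt} and~\ref{generic}) is that they still yield domination.

\section{Preliminaries}

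\subsection{Setup}

Let $T$ be a complete theory expanding a non-trivially valued henselian field $(\K,\val)$, with $\K$ as its only home sort. We work in a saturated monster model $\MM$, always with imaginaries, and drop the superscript from $\dcl^{\mathrm{eq}}$ and $\acl^{\mathrm{eq}}$. Parameter sets, tuples and models $M\preccurlyeq\MM$ are small. Partial types over $\MM$ are consistent by convention, and are realized in a larger model $\MM^*$. \emph{$A$-invariant} means invariant under $\Aut(\MM/A)$. For a family of sorts $X$, we put $X(B)=X\cap\dcl(B)$.

We write $\O$ for the valuation ring and $\m$ for its maximal ideal. A \emph{cut} is an upward closed subset of $\Gamma$. A \emph{module} is an $\O$-submodule $R$ of some $\K^d$, and $\red(R)=R/\m R$. Among any $d+1$ vectors of $\K^d$, one is an $\O$-linear combination of the others. Hence $\dim_\k\red(R)\leq d$, and the module generated by a definable set is definable.

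Let $\rv_n:\K\to\RV_n=\K/(1+\m^n)$ be the multiplicative quotient, and $\rv=\rv_1$. Call $n\geq1$ \emph{admissible} if $\O/\m^n$ is $\k$-internal, and let $\RV$ be the union of the $\RV_n$ for admissible $n$. For equicharacteristic zero, the reader may take $n=1$ throughout. We assume:
\begin{itemize}
\item[(S)] Every definable chain of closed balls has non-empty intersection.
\item[(O)] The sets $\k$ and $\Gamma$ are stably embedded and orthogonal.
\item[(Q)] There is a pro-$\emptyset$-definable map $\nabla$ from $\K$ to a power of $\K$, applied coordinatewise to tuples, such that every formula $\phi(x,\zeta)$, with $x$ in $\K$ and $\zeta$ in $\RV$, is equivalent to a formula
\[\theta(\rv_n(F_1(\nabla x)),\dots,\rv_n(F_s(\nabla x)),\zeta),\]
where $n$ is admissible and the $F_l$ are polynomials over $\mathbb Z$.
\end{itemize}

\begin{remark}
In a henselian field of equicharacteristic zero, (Q) holds with $\nabla=\mathrm{id}$ and $n=1$ \cite{Bas,Fle}, and (O) is classical. Maximal immediate extensions are elementary, which gives (S). We may add any structure on $\RV_1$ that preserves (O). The hypotheses also hold for the fields with operators of \cite[Remark~8.1]{CRV}, with multiplicative automorphism in the difference case. Condition (Q) is the hypothesis (H) of that paper with variables in $\RV$ allowed. Finitely ramified henselian fields with perfect residue field are further examples \cite{Bas,ADJ}; there every $n$ is admissible.
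\end{remark}

Let $\Int_A$ be the union of the $A$-definable $\k$-internal sets, and put $\Int_A(a)=\Int_A\cap\dcl(Aa)$. Note that $A\subseteq\Int_A(a)$. By (O), definable maps between a $\k$-internal set and $\Geq$, in either direction, have finite image. So if $M$ is a model, $w$ is in $\Int_M$ and $\gamma$ is in $\Geq$, then
\begin{equation}\label{orth}
\Geq\cap\acl(Mw)\subseteq M\quad\text{and}\quad\Int_M\cap\acl(M\gamma)\subseteq M.
\end{equation}
Together with (Q), this gives, for any tuple $u$ in $\K$,
\begin{equation}\label{values}
\val(M(\nabla u))=\val(M)\ \Longrightarrow\ \Geq(Mu)\subseteq M.
\end{equation}

\subsection{Sets internal to the residue field}

Recall that if $J$ is a stably embedded union of $A$-definable sets, then tuples with the same type over $A\cup J(\MM)$ are conjugate by an automorphism fixing $A\cup J(\MM)$ pointwise \cite[Appendix]{CH99}.

\begin{lemma}\label{int}
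\begin{enumerate}
\item Definable relations on $\Int_A$ are coded in $\Int_A$, and $\RV\cup\Int_A$ is stably embedded.
\item Assume that $\Geq(Aa)\subseteq\acl(A)$. If $a'\equiv_{\Int_A(a)}a$, then some automorphism fixing $\RV\cup\Int_A$ pointwise sends $a'$ to $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be $A$-definable and let $f$ be a definable surjection from a subset of $\k^m$ onto $X$. Pulling back along $f$ and using stable embeddedness of $\k$, we see that the codes of any $A$-definable family of subsets of $X^l\times\k^m$ form a $\k$-internal set. In particular $f$ is definable over $\Int_A$. As $\RV$ is stably embedded by (Q), the first statement follows.

For the second, it suffices to show that the code $c$ of an $Aa$-definable relation on $\RV\cup\Int_A$ lies in $\Int_A$. Write $c=g(\xi,w)$, where $g$ is $A$-definable, $\xi$ is a tuple of non-zero elements of $\RV$, and $w$ lies in an $A$-definable $\k$-internal set $X$. Put $Y_{c'}=\{\val(\xi'):c'\in g(\xi',X)\}$. The set $Y_c$ is $Aa$-definable, hence $\acl(A)$-definable. So $\{c':Y_{c'}=Y_c\}$ is $\acl(A)$-definable. It is contained in $g(\val^{-1}(\val(\xi))\times X)$, so it is $\k$-internal. The union of its conjugates is a sort of $\Int_A$ containing $c$.
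\end{proof}

\subsection{The structure \texorpdfstring{$\Lin_A$}{LinA}}

Let $\Lin_A\subseteq\Int_A$ be the family of vector spaces $\red(R)$, for $R$ an $A$-definable module, and put $\Lin_A(a)=\Lin_A\cap\dcl(Aa)$. Every subspace $N$ of a finite dimensional definable vector space is definable. We write $N^D$ for its largest $\acl(D)$-definable subspace.

\begin{definition}
We write $a\lind_AB$ if $N^{AB}=N^A$ for every $\acl(Aa)$-definable subspace $N$ of a sort of $\Lin_A$.
\end{definition}

By taking preimages, the same equality then holds in all $A$-definable subquotients of these sorts.

\begin{lemma}\label{ext}
Let $D=\acl(D)$ and let $(N_j)_j$ be subspaces of $D$-definable finite dimensional $\k$-vector spaces $W_j$. Then $\tp((N_j)_j/D)$ is consistent with the set of all conditions ``$w$ is not in the $j$-th subspace'', for $w\in W_j(\MM)\setminus N_j^D$.
\end{lemma}

\begin{proof}
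By compactness and direct sums, we may assume there is one subspace $N$. Membership in subspaces of a finite dimensional space is a stable formula. So $\tp(N/D)$ has a global extension $q$ whose restriction to this formula is $D$-definable \cite[Chapter~1, Lemma~2.7]{Pil}. The vectors which $q$ puts in the subspace form a $D$-definable subspace $U$. Containing $U$ is a formula over $D$ which belongs to $q$. Hence $U\subseteq N$, so $U\subseteq N^D$.
\end{proof}

We apply this to the family of all $\acl(Aa)$-definable subspaces, with $D=A$ and with $D=\acl(AB)$, and obtain:

\begin{corollary}\label{pia}
\begin{enumerate}
\item If $A=\acl(A)$, there is an $A$-invariant partial type $\pi_a\supseteq\tp(a/A)$ such that $a'\lind_AM$ whenever $M\supseteq A$ is a model and $a'\models\pi_a|_M$.
\item If $a\lind_AB$, there is a model $M\supseteq AB$ with $a\lind_AM$.
\end{enumerate}
\end{corollary}

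We now compare $\lind$ with the relation of \cite[Definition~4.2]{CRV}. That paper uses only the $\m$-avoiding modules of \cite{RV}. This makes no difference. One reduces to modules $R$ that span $\K^d$ and contain no line. If $\Gamma$ is discrete these are $\m$-avoiding, and if $\Gamma$ is dense, $\red(R)$ embeds in the reduction of the $\m$-avoiding module $\{x:\m x\subseteq R\}$. With this identification, $L=\alg\k\otimes\Lin_A$ is a linear structure over the pure field $\alg\k$, with tensor products, duals and flags \cite[Proposition~3.19]{RV}. It is therefore stable and eliminates imaginaries \cite[Lemma~5.6]{Hru12}.

\begin{lemma}\label{compare}
Assume $\k$ is perfect. Then $a\lind_AB$ if and only if $\Lin_A(a)$ and $\Lin_A(B)$ are independent over $E=\Lin_A(\emptyset)$ in $L$.
\end{lemma}

\begin{proof}
A finite set of subspaces of $\Lin_A$ has a Galois invariant code in $L$, so it is coded in $\Lin_A$. Thus any $\acl(AC)$-definable subspace is algebraic over $\Lin_A(C)$ in $L$.

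Assume independence in $L$, and let $N$ be $\acl(Aa)$-definable. In $L$, the subspace $N^{AB}$ is generic over $N$ in its locus over the algebraic closure of $E$. Inclusion in $\alg\k\otimes N$ is a Zariski closed condition, so the sum $U$ of the members of this locus lies in $\alg\k\otimes N$. The sum of the Galois conjugates of $U$ descends to a subspace of $N$. It contains $N^{AB}$ and has a finite orbit over $A$. So $N^{AB}=N^A$.

Conversely, assume $a\lind_AB$ and let $w\in\Lin_A(a)$. Let $N$ be the space of polynomials of degree at most $m$ vanishing at $w$. Those vanishing on the locus of $w$ over $\Lin_A(B)$ form an $AB$-definable subspace of $N$. They therefore lie in $N^A$, which is algebraic over $E$. As $m$ is arbitrary, $w$ has the same dimension over $E$ and over $\Lin_A(B)$.
\end{proof}

\section{Invariant valuations}

This section only uses (S). Let $V$ be the space of linear forms in $x_1,\dots,x_d$ over $\K(\MM)$, and let $V_i$ be the span of $x_1,\dots,x_i$. A \emph{valuation} on $V$ is a map $\nu$ to an ordered abelian group containing $\Gamma(\MM)$, with $\infty$ added, such that
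\[\nu(\lambda P)=\val(\lambda)+\nu(P)\quad\text{and}\quad\nu(P+Q)\geq\min(\nu(P),\nu(Q)).\]
Non-zero forms may have value $\infty$. We say that $\nu$ is \emph{$A$-invariant} if the relation $\nu(P)\leq\nu(Q)$ is. A point $c\in\K(\MM^*)^d$ gives the valuation $\nu_c(P)=\val(P(c))$.

A basis $e$ is \emph{reduced} if each $e_i$ lies in $x_i+V_{i-1}$ and has maximal value in that coset. Then $\nu(e_i+Q)=\min(\nu(e_i),\nu(Q))$ for $Q\in V_{i-1}$, and so
\[\nu\Big(\sum_i\lambda_ie_i\Big)=\min_i\nu(\lambda_ie_i).\]

\begin{lemma}\label{basis}
Every $A$-invariant valuation on $V$ has a reduced basis.
\end{lemma}

\begin{proof}
We first show that a chain $\mathcal C$ of closed balls which is invariant over a small set $B$ has a common point. It is a union of complete types $r$ over $B$. By compactness, each $r$ is contained in a definable chain, so by (S) its balls have a common point $m_r$. Suppose $\bigcap\mathcal C=\emptyset$, and choose $b_r\in\mathcal C$ missing $m_r$. By saturation the $b_r$ have a common point $m$. Choose $b\in\mathcal C$ missing $m$. Then $b\subseteq b_r$ for all $r$. For $r=\tp(b/B)$ we get $m_r\in b\subseteq b_r$, a contradiction.

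The same follows for invariant chains of cosets of submodules of $\K$. Indeed, there is a closed ball between any two distinct members. So if there is no least member, the chain has the same intersection as the chain of closed balls containing one of its members.

Now suppose $e_1,\dots,e_{i-1}$ have been found. For $\delta\in\nu(x_i+V_{i-1})$, consider $\{Q\in V_{i-1}:\nu(x_i+Q)\geq\delta\}$. In the basis $e_{<i}$, this set is a product of cosets of submodules of $\K$. As $\delta$ varies, each factor runs through an $Ae_{<i}$-invariant chain. So some $Q$ lies in all these sets, and we take $e_i=x_i+Q$.
\end{proof}

Let $\nu$ be $A$-invariant with reduced basis $e$. By maximality, $\nu(\sigma e_i)=\nu(e_i)$ for all $\sigma\in\Aut(\MM/A)$. Hence the modules
\[R_i=\{P:\nu(P)\geq\nu(e_i)\}\quad\text{and, if $\nu(e_i)\neq\infty$,}\quad R_i^+=\{P:\nu(P)>\nu(e_i)\}\]
are $A$-invariant. We put $W_i=R_i/R_i^+$. Every non-zero $P$ can be written $\lambda P^0$, with $\lambda\neq0$ and $\nu(P^0)=\nu(e_i)$ for some $i$. These modules need not be definable, but the next lemma approximates them by definable ones.

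\begin{lemma}\label{approx}
Let $R$ be an $A$-invariant module.
\begin{enumerate}
\item If $\sigma\in\Aut(\MM)$ fixes $S/\m^nS$ pointwise for every $A$-definable module $S$, then $\sigma P-P\in\m^nR$ for all $P\in R$.
\item If $\m R\subseteq R^+\subseteq R$ is an $A$-invariant module, then $R/R^+$ is $\Aut(\MM/A)$-equivariantly isomorphic to an $A$-definable subquotient of a sort of $\Lin_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a finite set $F\subseteq R$, and let $R_F\subseteq R$ be the module generated by the conjugates of its elements over $A$. For an $A$-definable set $Y\supseteq F$, let $S_Y$ be the module generated by $Y$. The elements of $\m^nS_Y$ are the sums of $d$ terms $\epsilon y$, with $\epsilon\in\m^n$ and $y\in Y$. By compactness,
\[\bigcap_Y\m^nS_Y=\m^nR_F.\]
Taking $F=\{P\}$ gives the first statement.

For the second, let $F$ lift a basis of $R/R^+$, so that $\red(R_F)$ maps onto $R/R^+$. The kernels of the maps $\red(R_F)\to\red(S_Y)$ form a directed family of subspaces with zero intersection. The dimension is finite, so one of them is zero. Finally, invariant subspaces of $\red(S_Y)$ are $A$-definable.
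\end{proof}

\begin{corollary}\label{rigid}
Let $\nu$ be $A$-invariant. Let $\sigma$ fix $\RV_n$ pointwise and be as in Lemma~\ref{approx}.1. Then for every $P\in V$ we have $\sigma P-P=\epsilon Q$, for some $\epsilon\in\m^n$ and some $Q$ with $\nu(Q)\geq\nu(P)$.
\end{corollary}

\begin{proof}
Write $P=\lambda P^0$ as above. Then $\sigma\lambda\in\lambda(1+\m^n)$ and $\sigma P^0-P^0\in\m^nR_i$.
\end{proof}

\begin{proposition}\label{exist}
Let $A=\acl(A)$ and let $\pi$ be an $A$-invariant partial type over $\MM$. Then $\pi$ has a realization $u$ such that $\nu_{f(u)}$ is $A$-invariant for every $A$-definable map $f$ into any $\K^d$.
\end{proposition}

\begin{proof}
By Zorn's lemma, we may assume that $\pi$ is maximal among $A$-invariant partial types. Write $x$ for the value of $f$, and $\val(P)$ for $\val(P(x))$. We show by induction on $i$ that $\pi$ decides $\val(P)\leq\val(Q)$ for all $P,Q\in V_i$. Assume this for $U=V_{i-1}$, and let $\nu$ be the resulting invariant valuation on $U$.

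A \emph{disc} with center $P\in U$ is a formula $\val(x_i-P)\geq\val(Q)$ or $\val(x_i-P)>\val(Q)$, where $Q\in U$, and $\nu(Q)\neq\infty$ in the second case. Its \emph{radius} is the corresponding final segment of values. It suffices to show that $\pi$ decides all discs. Indeed, given $P,P'\in U$, the discs then compare both $\val(x_i-P)$ and $\val(x_i-P')$ with $\val(P-P')$. Either the two values are equal and finite, or one of them equals $\val(P-P')$. In both cases all comparisons between their scalar multiples are decided.

Suppose some disc is undecided. The set of undecided discs is invariant. By maximality, $\pi$ is inconsistent with the set of their negations. So $\pi$ implies a finite disjunction of undecided discs $D_1,\dots,D_r$. Take $r$ minimal; then $r\geq2$. Let $P_j$ be the center of $D_j$. For $j\neq l$, the value $\nu(P_j-P_l)$ lies in neither radius, since otherwise one disc would imply the other modulo $\pi$. Let $\delta$ be the least of these values, say $\delta=\nu(Q)$ with $Q=P_1-P_2$. Then $\delta\neq\infty$, and $\pi$ implies the disjunction of the discs
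\[D_j':\quad\val(x_i-P_j)>\val(Q).\]
Each $D'_j$ is consistent with $\pi$, and $D_1'$ and $D_2'$ are incompatible.

Let $\sigma\in\Aut(\MM/A)$, and suppose $\nu(\sigma Q)<\delta$. Then $\pi$ implies $\val(x_i-P_1)>\val(\sigma Q)$. As $\pi$ is consistent with each $\sigma D_j'$, we get $\nu(P_1-\sigma P_j)>\nu(\sigma Q)$ for $j=1,2$. This is impossible, since $\sigma Q=\sigma P_1-\sigma P_2$. Using $\sigma^{-1}$ too, we conclude that $\nu(\sigma Q)=\delta$. Hence each $\sigma P_j$ satisfies $\nu(\sigma P_j-P_l)>\delta$ for some $l$.

It follows that the modules
\[R=\{P\in U:\nu(P)\geq\delta\}+\O(x_i-P_1),\qquad R^+=\{P\in U:\nu(P)>\delta\}+\m(x_i-P_1)\]
are $A$-invariant, and that the class of $x_i-P_1$ in $R/R^+$ has a finite orbit. By Lemma~\ref{approx}.2 this class is an imaginary, so it lies in $\acl(A)=A$. Thus $\nu(\sigma P_1-P_1)>\delta$ for all $\sigma$, and all conjugates of $D_1'$ are equivalent modulo $\pi$. By maximality $\pi$ implies $D_1'$. This contradicts the consistency of $D_2'$ with $\pi$.
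\end{proof}

\section{Residual domination}

\begin{definition}\label{def:dom}
Let $a$ be a tuple of imaginaries. We say that $\tp(a/A)$ is:
\begin{itemize}
\item \emph{residually dominated} if $\tp(a/\Int_A(a))\vdash\tp(a/B)$ for all $B\supseteq A$ with $a\lind_AB$;
\item \emph{linearly dominated} if the same holds with $A\cup\Lin_A(a)$ in place of $\Int_A(a)$;
\item \emph{orthogonal to $\Gamma$} if it is contained in an $A$-invariant partial type over $\MM$ all of whose realizations $a^*$ satisfy $\Geq(\MM a^*)\subseteq\MM$;
\item \emph{orthogonal to cuts} if it is contained in an $A$-invariant partial type over $\MM$ such that, for each realization $a^*$, every $\MM a^*$-definable cut is $\MM$-definable.
\end{itemize}
\end{definition}

The implication in the first item is equivalent to the usual $\tp(B/\Int_A(a))\vdash\tp(B/Aa)$. By Lemma~\ref{compare}, over algebraically closed sets linear domination is the notion of \cite[Definition~4.4]{CRV}. It implies residual domination. The next argument is that of \cite[Lemma~4.8]{CRV}.

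\begin{lemma}\label{easy}
If $\tp(a/A)$ is residually dominated, $M\supseteq A$ is a model and $a\lind_AM$, then $\Geq(Ma)\subseteq M$.
\end{lemma}

\begin{proof}
Let $\gamma\in\Geq(Ma)$. By \eqref{orth}, every $\acl(M\gamma)$-definable subspace of $\Lin_A$ is $M$-definable. So $a\lind_AM\gamma$. Domination gives $\gamma\in\dcl(M\Int_A(a))$, and then $\gamma\in M$ by \eqref{orth}.
\end{proof}

For the converse we need well placed field points in $Aa$-definable sets.

\begin{definition}
Let $\nu$ be an $A$-invariant valuation on $V$ with reduced basis $e$, and let $M\supseteq Ae$ be a model. A point $c\in\K(\MM^*)^d$ is \emph{adapted} to $(\nu,e,M)$ if:
\begin{enumerate}[(a)]
\item for all $i,j$ and all $\lambda,\lambda'\in\K(\MM)$, we have $\val(\lambda e_i(c))\leq\val(\lambda' e_j(c))$ if and only if $\nu(\lambda e_i)\leq\nu(\lambda' e_j)$;
\item for all $\lambda_i\in\K(M)$, we have $\val(\sum_i\lambda_ie_i(c))=\min_i\val(\lambda_ie_i(c))$.
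\end{enumerate}
\end{definition}

Note that (a) is required over $\MM$, which contains $a$, whereas (b) is only required over $M$.

\begin{lemma}\label{adapt}
Let $A=\acl(A)$ and let $\tp(a/A)$ be orthogonal to cuts. Then every non-empty $Aa$-definable set $X\subseteq\K^d$ has a point in $\MM^*$ adapted to some triple $(\nu,e,M)$.
\end{lemma}

\begin{proof}
Write $X=X_a$, and let $\pi(z)$ witness orthogonality to cuts. By Proposition~\ref{exist}, there is $(a^*,c^*)\models\pi(z)\cup\{x\in X_z\}$ such that $\nu=\nu_{c^*}$ is $A$-invariant. Let $e$ be a reduced basis, and put $\kappa=|A|+|T|$. By a union of chains, there is a small $\kappa^+$-saturated model $M\supseteq Ae$ such that every $Ma^*$-definable cut is $M$-definable. Realize $\tp(a^*c^*/M)$ in $\MM$. After moving $M$ and $e$ by an automorphism over $A$, the realization has the form $(a,c_0)$. Thus every $Ma$-definable cut is $M$-definable, and $c_0\in X$ orders the values of forms over $M$ as $\nu$ does.

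We show that (a) and (b) are finitely satisfiable in $X$. Let $X'\subseteq X$ be defined by finitely many instances of (b), and by the requirement that $e_i(x)=0$ exactly when $\nu(e_i)=\infty$. It is $Ma$-definable and contains $c_0$. On $X'$, finitely many instances of (a) amount to a system
\[\gamma_l\mathrel{\square_l}f_l(x)\qquad(l\leq s).\]
Here $\gamma_l\in\Gamma(\MM)$, each $\square_l$ is $<$ or $\leq$, and each $f_l(x)$ has the form $\val(e_i(x))-\val(e_j(x))$. Let $Z\subseteq\Gamma^s$ be the set of left hand sides for which the system has no solution in $X'$. It is $Ma$-definable and upward closed in each coordinate. Suppose that $\gamma\in Z$.

We move the coordinates of $\gamma$ into $M$ one at a time, staying in $Z$ and preserving each $\tp(\gamma_l/Ae)$. Assume $\gamma_{<l}$ is in $M$. Consider the set of $\delta$ such that $(\gamma_{<l},\delta,\delta_{>l})\in Z$ for some $\delta_j\equiv_{Ae}\gamma_j$, $j>l$. By compactness, it is an intersection of at most $\kappa$ cuts, each definable over $Ma$ and hence over $M$. It contains $\gamma_l$. By saturation, it contains a realization of $\tp(\gamma_l/Ae)$ in $M$. This completes the step.

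We end with $\gamma'\in Z\cap\Gamma(M)^s$ such that $\gamma'_l\equiv_{Ae}\gamma_l$ for each $l$. By invariance, $\nu$ satisfies each inequality with $\gamma_l'$ in place of $\gamma_l$. So $c_0$ satisfies them too, contradicting $\gamma'\in Z$.
\end{proof}

In the next lemma, $A$ need not be algebraically closed, and $B$ is unrelated to $M$.

\begin{lemma}\label{generic}
Let $X\subseteq\K^d$ be $Aa$-definable and have a point $c$ adapted to $(\nu,e,M)$. Assume $a\lind_AB$, and let $P_1,\dots,P_s\in V$ be $AB$-definable. Then there is $c'\in X(\MM^*)$ at which all forms of value $\infty$ vanish and such that, for all $l$ and all $Q\in V$,
\[\nu(Q)\geq\nu(P_l)\ \Longrightarrow\ \val(Q(c'))\geq\val(P_l(c')),\]
and likewise with strict inequalities.
\end{lemma}

\begin{proof}
By (a), forms of value $\infty$ vanish at $c$. Fix $i$ with $\nu(e_i)\neq\infty$. By (a) again, $\val(Q(c))\geq\val(e_i(c))$ for $Q\in R_i$, with strict inequality on $R_i^+$. So $Q\mapsto\res(Q(c)/e_i(c))$ induces a $\k(\MM)$-linear map $W_i\to\k(\MM^*)$. Let $N_i$ be its kernel. By Lemma~\ref{approx}.2, we view $W_i$ as an $A$-definable subquotient of a sort of $\Lin_A$.

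A basis of $W_i$ is given by the classes of the forms $\lambda_je_j$ with $\nu(\lambda_je_j)=\nu(e_i)$, one for each $j$ for which such a $\lambda_j$ exists. The value $\val(\lambda_j)$ is $Ae$-invariant, so we can choose $\lambda_j\in M$. By (b), $N_i$ has no non-zero point in $M$. Hence $N_i^A=0$. Since $a\lind_AB$, the subspace $N_i^{Aa}$ contains no $AB$-definable line.

We may discard the $P_l$ of value $\infty$. Write the others as $P_l=\lambda_lP_l^0$, with $\nu(P_l^0)=\nu(e_{i(l)})$, and let $w_l\in W_{i(l)}$ be the class of $P^0_l$. The line $\k w_l$ depends only on $P_l$ and $i(l)$, so it is $AB$-definable. Therefore $w_l\notin N_{i(l)}^{Aa}$. By Lemma~\ref{ext}, there is $\tau\in\Aut(\MM/\acl(Aa))$ such that $w_l\notin\tau N_{i(l)}$ for all $l$.

Let $c'$ realize $\tau(\tp(c/\MM))$. Then $c'\in X$, and forms of value $\infty$ vanish at $c'$. For $Q\in R_i$ we have $\val(Q(c'))\geq\val((\tau e_i)(c'))$, with equality exactly when the class of $Q$ is outside $\tau N_i$. Equality holds for $P_l^0$, and the lemma follows by scaling.
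\end{proof}

\section{The main equivalence}

From now on $A=\acl(A)$. We use (Q) in the following form. Let $\phi(z,y)$ be a formula with $y$ in $\K$, and let $h$ be a $\emptyset$-definable surjection from a set of field tuples onto the sort of $z$. Apply (Q) to $\phi(h(x),y)$, and let $\mu(x)\in\K^d$ list the monomials in $\nabla x$ that occur. We obtain linear forms $P_{l,y}$, depending $\emptyset$-definably on $y$, such that
\begin{equation}\label{linear}
\text{the truth value of $\phi(h(x),y)$ depends only on }\big(\rv_n(P_{l,y}(\mu(x)))\big)_{l\leq s}.
\end{equation}

\begin{theorem}\label{main}
Assume \textup{(S)}, \textup{(O)} and \textup{(Q)}. For any tuple $a$ of imaginaries, the following are equivalent:
\begin{enumerate}[(i)]
\item $\tp(a/A)$ is residually dominated;
\item $\tp(a/A)$ is orthogonal to $\Gamma$;
\item $\tp(a/A)$ is orthogonal to cuts and $\Geq(Aa)\subseteq A$.
\end{enumerate}
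\end{theorem}

\begin{proof}
(i)\imp(ii). By Lemma~\ref{easy}, the partial type $\pi_a$ of Corollary~\ref{pia} is a witness.

(ii)\imp(iii). Let $\pi$ be a witness. Cuts are coded in $\Geq$, so $\pi$ also witnesses orthogonality to cuts. Let $f$ be an $A$-definable map into $\Geq$. All its values on realizations of $\pi$ lie in $\MM$, so by compactness there are finitely many. They form an $A$-invariant set, hence lie in $A$. So $f(a)\in A$.

(iii)\imp(i). Let $a\lind_AB$. By Corollary~\ref{pia}.2, we may assume that $B$ is a model. Let $a'\equiv_{\Int_A(a)}a$. By Lemma~\ref{int}, there is $\sigma$ fixing $\RV\cup\Int_A$ pointwise with $\sigma a'=a$. It suffices to prove
\[\phi(a_0,b)\leftrightarrow\phi(a_0,\sigma b)\]
for each formula $\phi$, each finite subtuple $a_0$ of $a$ and each tuple $b$ in $\K(B)$.

Use the notation of \eqref{linear}, and put $X=\mu(h^{-1}(a_0))$ and $P_l=P_{l,b}$. Lemma~\ref{adapt} provides $\nu$ and an adapted point of $X$. Let $c'\in X(\MM^*)$ be given by Lemma~\ref{generic}. For each $A$-definable module $S$, the quotient $S/\m^nS$ is generated over $\O/\m^n$ by lifts of a basis of $\red(S)$. As $n$ is admissible, it is a sort of $\Int_A$, so $\sigma$ fixes it pointwise. By Corollary~\ref{rigid},
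\[P_{l,\sigma b}-P_{l,b}=\epsilon_lQ_l,\qquad\epsilon_l\in\m^n,\quad\nu(Q_l)\geq\nu(P_l).\]
By the choice of $c'$, we get $\rv_n(P_{l,\sigma b}(c'))=\rv_n(P_{l,b}(c'))$ for all $l$. Now \eqref{linear} gives the required equivalence.
\end{proof}

For complete invariant types, the statement takes the same form as in $\ACVF$.

\begin{corollary}\label{global}
Let $p$ be a global $A$-invariant type, in any sorts, and let $a^*\models p$. Then $p|_A$ is residually dominated if and only if $\Geq(\MM a^*)\subseteq\MM$. In particular, if $A\subseteq B=\acl(B)$, then $p|_A$ is residually dominated if and only if $p|_B$ is.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{main}. For the other, let $N$ be an $\acl(Aa^*)$-definable subspace of $\Lin_A$. Every element of $\Aut(\MM/A)$ extends to an automorphism fixing $a^*$. So $N^{\MM}$ has a finite orbit, and $N^{\MM}=N^A$. Thus $a^*\lind_AM$ for all $M$, and Lemma~\ref{easy} applies.
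\end{proof}

Let $\G$ be the family of codes of definable modules. It codes field points, definable cuts and elements of the spaces $\red(R)$. Up to interdefinability, it is the family of generalized geometric sorts of \cite{RV,CRV}; see \cite[Corollary~3.21]{RV}.

\begin{proposition}\label{geompart}
Let $s$ enumerate $\G(\acl(Aa))$. Then $\tp(a/A)$ is residually dominated if and only if $\Geq(Aa)\subseteq A$ and $\tp(s/A)$ is residually dominated.
\end{proposition}

\begin{proof}
By Theorem~\ref{main}, we may argue with orthogonality to $\Gamma$. In each direction, we add $\tp(as/A)$ to a witness for one tuple and project to the variables of the other. Since $\Geq$ codes finite sets, taking algebraic closure preserves the condition $\Geq(\MM a^*)\subseteq\MM$. This gives the direct implication.

Conversely, put $D=\acl(Aa)$ and $A'=\acl(As)$. We claim that every finite subtuple $a_0$ of $a$ lies in $\Int_{A'}$. We have $\Geq(A'a)\subseteq A$. So, by Lemma~\ref{int}, it suffices to show that $a_0$ is fixed by any $\sigma$ that fixes $\RV\cup\Int_{A'}$ pointwise. Write $a_0=h(b)$ and apply \eqref{linear} to the formula $z=h(y)$. By Proposition~\ref{exist}, there is $u$ in $\MM^*$ with $h(u)=a_0$ such that $\nu_{\mu(u)}$ is $D$-invariant. All $D$-definable modules are $A'$-definable, so Corollary~\ref{rigid} applies over $D$. It gives $\rv_n(P_{l,\sigma b}(\mu(u)))=\rv_n(P_{l,b}(\mu(u)))$ for all $l$. Hence $h(\sigma b)=h(u)=a_0$, which proves the claim.

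Now let $a^*s^*\equiv_Aas$ with $\Geq(\MM s^*)\subseteq\MM$. Finite subtuples of $a^*$ lie in $As^*$-definable $\k$-internal sets. On those sets, definable maps to $\Geq$ have finite image. So $\Geq(\MM a^*)\subseteq\Geq\cap\acl(\MM s^*)\subseteq\MM$.
\end{proof}

\section{Between \texorpdfstring{$M$, $\ur M$ and $\alg M$}{M, Mur and Ma}}

In this section $\MM$ has equicharacteristic zero and (Q) holds with $n=1$.

\subsection{Field points}

An index $0$ refers to $\alg\MM\models\ACVF$. Let $A_0$ be the trace of $A$ on $\alg\MM$, that is, the set of imaginaries of $\alg\MM$ fixed by all extensions of all elements of $\Aut(\MM/A)$.

\begin{proposition}\label{field}
For a tuple $a$ in $\K$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\tp(a/A)$ is residually dominated;
\item $\tp(a/A)$ is linearly dominated;
\item $\tp_0(\nabla a/A_0)$ has an $A_0$-definable generically stable extension.
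\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu$ range over the finite tuples of monomials in $\nabla x$ that include $1$. Clearly (ii) implies (i).

Assume (i). By Theorem~\ref{main} and Proposition~\ref{exist}, there is $a^*\equiv_Aa$ such that each $\nu=\nu_{\mu(a^*)}$ is $A$-invariant with values in $\Gamma(\MM)\cup\{\infty\}$. Rescale a reduced basis so that its values are $0$ or $\infty$. In this basis, $R=\{P:\nu(P)\geq0\}$ is a direct sum of copies of $\O$ and $\K$. It is definable and invariant, hence $A$-definable.

The extension $\k(\MM^*)/\k(\MM)$ is regular. So the residues at $\mu(a^*)$ of the basis elements of value $0$ remain linearly independent over $\alg{\k(\MM)}$, and the same basis computes values over $\alg\MM$. Thus $\tp_0(\nabla a^*/\alg\MM)$ is $A_0$-definable and orthogonal to $\Gamma$. By the theorem on $\ACVF$ recalled in the introduction, (iii) holds.

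Moreover, $\mu(a)$ lies in the $A$-definable module $R^\vee=\{x:P(x)\in\O\text{ for all }P\in R\}$. Its class in $\red(R^\vee)$ belongs to $\Lin_A(a)$ and determines the linear form $P\mapsto\res(P(\mu(a)))$ on $\red(R)$. The kernel $N$ of this form satisfies $N^A=0$, since this is so for $a^*$. If $a\lind_AM$, then $N^M=0$. In that case the class of $\mu(a)$ determines $\rv(P(\mu(a)))$ for every $P$ over $M$. By (Q) and Corollary~\ref{pia}.2, we get (ii).

Assume (iii), and let $q$ be the extension. By Proposition~\ref{exist}, choose $a^*\equiv_Aa$ such that $r=\tp_0(\nabla a^*/\MM)$ is $A$-invariant. The type $r$ has a unique extension to $\alg\MM$, because the henselization of $\MM(\nabla a^*)$ lies in $\MM^*$ and is therefore regular over $\MM$. Now let $R$ be the $A_0$-definable module of forms $P$ with $q\vdash\val(P(\mu))\geq0$. As above, it is a direct sum of copies of $\O$ and $\K$, and $\mu(a^*)\in R^\vee$. The kernel of evaluation at $\mu(a^*)$ on $\red(R)(\alg\MM)$ is $A_0$-definable, by invariance and uniqueness. Vanishing on this kernel is then a formula of $q|_{A_0}$, so the kernel is zero. Hence $\nabla a^*\models q|_{\alg\MM}$. Since $\Gamma(\MM)$ is pure in $\Gamma(\MM^*)$, we get $\val(\MM(\nabla a^*))=\val(\MM)$. By \eqref{values}, $\tp(a/A)\cup r$ witnesses orthogonality to $\Gamma$, and (i) follows.
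\end{proof}

\subsection{The generalized geometric sorts}

We now assume that $\nabla=\mathrm{id}$. For some $M\models T$, we take $(\MM_1,\MM)$ to be a monster model of the theory of the pair $(\ur M,M)$. Both fields are then saturated, and they have the same value group. We view $\MM_1$ as a valued field with the structure induced by $\MM$ on $\Gamma$. It satisfies (S), (O) and (Q), and its residue field is a pure algebraically closed field. An index $1$ refers to $\MM_1$.

\begin{fact}\label{facts}
\begin{enumerate}
\item \textup{\cite[Theorem~5.15]{ACGZ}} In $\MM_1$, a formula $\phi(x,\zeta)$, with $x$ in $\K$ and $\zeta$ in $\k\cup\Gamma$, is equivalent to a formula of $\k\cup\Gamma$ in $\zeta$ and finitely many terms $\val(F_l(x))$ and $\res(F_l(x)/F_{l'}(x))$. Here the $F_l$ are polynomials over $\mathbb Z$, and residues are taken to be $0$ when undefined.
\item \textup{\cite[Proposition~3.6]{Fle}} For a definable map $f:\K\to\RV_1$, there is a finite set such that $f$ is constant on every ball missing it.
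\item \textup{\cite[Proposition~3.3]{RV}} Every definable module has the form $R=\sum_iI_iu_i$, where $u$ is a unipotent triangular basis and the $I_i\subseteq\K$ are modules whose cuts are definable from the code of $R$.
\end{enumerate}
\end{fact}

By the first item, $\ur M\preccurlyeq\MM_1$ for all $M\preccurlyeq\MM$, including $\MM$ itself. Also, $\emptyset$-definable relations of $\MM_1$ have $\emptyset$-definable traces on $\MM$. So elements of $\dcl_1(\MM)$ are imaginaries of $\MM$, and for them $\tp$ determines $\tp_1$.

A \emph{generalized ball} is a coset of a definable submodule of $\K$. In residue characteristic zero, such a coset is closed under averages. So a generalized ball of $\MM_1$ defined over $\MM$ has a point in $\MM$: average the Galois conjugates of a point in $\ur\MM$.

In Fact~\ref{facts}.3, any unipotent triangular basis with $I_iu_i\subseteq R$ will do, and the possible $u_i$ form a coset of a module. Thus each entry of $u$ ranges over a generalized ball, definable from $R$ and the previous entries. It follows that the modules of $\MM_1$ defined over $\MM$ are exactly the $\O(\MM_1)R$, for $R$ definable in $\MM$. We identify the two, so that $\G(\MM)\subseteq\dcl_1(\MM)$.

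The next lemma is a rational version of the prime resolutions of \cite[Chapter~11]{HHM}.

\begin{lemma}\label{resol}
Let $D\subseteq\dcl_1(\MM)$ contain a tuple $a$ from $\G(\MM)$. There is a tuple $u$ in $\K(\MM)$ such that:
\begin{enumerate}
\item $a\in\dcl_1(uC)$, for some tuple of cuts $C$ in $\dcl_1(a)$;
\item every leading term in $\dcl_1(Du)$ lies in $\dcl_1(D)$;
\item every map $D\to\dcl_1(\MM)$ which is elementary in $\MM_1$ has an elementary extension sending $u$ into $\MM$.
\end{enumerate}
The same holds with $\MM_1$ in place of $\MM$.
\end{lemma}

\begin{proof}
We work in $\MM_1$ and choose the entries of the triangular bases one at a time. By transfinite induction, it suffices to find, in a $D$-definable generalized ball, a point satisfying 2 and 3. Let $b$ be the intersection of a maximal chain of $D$-definable generalized balls inside the given one.

Then $b$ has no proper $\acl_1(D)$-definable generalized subball. Indeed, the finitely many conjugates of such a subball would be cosets of the same module. Their average would be a proper $D$-definable generalized subball of $b$.

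We claim that every $D$-definable map $f:\K\to\RV_1$ is constant on $b$. Let $\mathcal T$ be the set of closed balls on which $f$ is not constant, and suppose that some $t\in\mathcal T$ lies in $b$. By Fact~\ref{facts}.2, each maximal chain in $\mathcal T$ consists of the members containing some point of a fixed finite set. So there are finitely many such chains, and their intersections are $\acl_1(D)$-definable generalized balls. Taking a chain through $t$, we get $t=b$.

Hence $b$ is a closed ball, and $f$ factors through the set $\bar b$ of its open subballs of the same radius. This set is an affine line over $\k$. It is strongly minimal and has no $\acl_1(D)$-definable point. The map $\val\circ f$ has finite image on $\bar b$, so it is constant. Unless $f$ vanishes on $b$, a choice of coordinates turns $f$ into a definable map $\k\to\k^\times$. In characteristic zero, this map agrees with a rational function outside a finite set. The least such set does not depend on the coordinates, so it is $D$-definable and thus empty. A rational function with no zero or pole on the affine line is constant. This contradicts $t\in\mathcal T$ and proves the claim.

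So any point of $b$ satisfies 2. Applied to characteristic functions, the claim also shows that $b$ is a complete type over $D$. By saturation, $b$ has a point in $\MM$, and so does its image under any map as in 3.
\end{proof}

Applying the lemma in $\MM_1$ with $D=b$, and using Fact~\ref{facts}.1, we obtain:
\begin{equation}\label{cuts}
\text{for $b$ in $\G(\MM_1)$, the set $\Geq_1(b)$ is generated by the $b$-definable cuts.}
\end{equation}

\begin{theorem}\label{geom}
Let $a$ be a tuple in $\G(\MM)$ and let $G=\G(A)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\tp(a/A)$ is residually dominated;
\item $\tp(a/A)$ is linearly dominated;
\item $\tp_1(a/G)$ is linearly dominated in $\MM_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The $G$-definable modules of $\MM_1$ are the $A$-definable modules of $\MM$. So $\Lin_G$, computed in $\MM_1$, is $L=\k(\MM_1)\otimes\Lin_A$. By Galois descent, $L\cap\dcl_1(\MM)=\Lin_A$. In particular $L\cap\dcl_1(G)=\Lin_A(\emptyset)$, and $\rho=L\cap\dcl_1(Ga)$ is contained in $\Lin_A(a)$. Lemma~\ref{compare}, applied in both structures, now gives
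\begin{equation}\label{transfer}
a\lind_AM\text{ in }\MM\ \Longrightarrow\ a\lind_G\ur M\text{ in }\MM_1.
\end{equation}

Clearly (ii) implies (i). Assume (iii), and let $a\lind_AM$. By \eqref{transfer} and Lemma~\ref{easy}, we have $\Geq_1(Ma)=\Geq(M)$. Lemma~\ref{resol}, with $D=\K(M)a$, gives $u$ such that $a\in\dcl(Mu)$ and $\val(M(u))=\val(M)$. By \eqref{values}, $\Geq(Ma)\subseteq M$. This applies to every realization of $\pi_a|_M$. So $\pi_a$ witnesses orthogonality to $\Gamma$, and (i) holds.

From now on, assume (i). The following claim implies (iii), by Corollary~\ref{pia}.2.

\begin{claim}
Work in $\MM_1$. Let $B\supseteq G$ be a model with $a\lind_GB$, and let $a'\equiv_{G\rho}a$. Then $a'\equiv_{B\,\k(\MM_1)}a$.
\end{claim}

\emph{Step 1: an automorphism.} By elimination of imaginaries in $L$, we have $a'\equiv_{GL}a$. Let $w$ be a finite tuple in $L$. A definable map from $L$ to a family of cuts has finite, linearly ordered image. So every $Gaw$-definable cut is $Ga$-definable. Its code then lies in $\Geq(Aa)\subseteq A$, so the cut is $G$-definable. By \eqref{cuts}, $\Geq_1(Gaw)\subseteq\dcl_1(G)$. Hence $a'\equiv_{G\Gamma L}a$. As $\Gamma\cup L$ is stably embedded, some $\sigma\in\Aut(\MM_1)$ fixing $G\cup\Gamma\cup L$ pointwise sends $a'$ to $a$.

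\emph{Step 2: an adapted point.} Fix a formula $\phi(z,y,\zeta)$ of $\MM_1$, with $y$ in $\K$ and $\zeta$ in $\k$, and a finite subtuple $a_0$ of $a$. Taking direct sums, we treat $a_0$ as one module. Put $h(u)=\sum_iI_iu_i$ as in Fact~\ref{facts}.3; the $I_i$ are $G$-definable. Apply Fact~\ref{facts}.1 to $\phi(h(x),y,\zeta)$, and write the polynomials as $P_{l,y}(\mu(x))$, as in \eqref{linear}. Let $X=\mu(h^{-1}(a_0))$. By Theorem~\ref{main} and Lemma~\ref{adapt}, applied in $\MM$, the set $X$ has a point adapted to some $(\nu,e,M)$. Extend $\nu$ to forms over $\MM_1$ by
\[\nu_1\Big(\sum_i\lambda_ie_i\Big)=\min_i(\val(\lambda_i)+\nu(e_i)).\]

We check that $\nu_1$ is $G$-invariant. Let $\tau\in\Aut(\MM_1/G)$. Let $R=\sum_jJ_jf_j$ be an $A$-invariant module of $\MM$, where $f$ is a basis, and let $P\in R$. Use the notation of the proof of Lemma~\ref{approx}, with $F=\{P\}$. Then $\tau P\in\O(\MM_1)S_Y$ for all $Y$. So the $j$-th coordinate of $\tau P$ has the same valuation as the $j$-th coordinate of some element of $S_Y$. By compactness, this element can be taken in $R_F\subseteq R$. Hence $\tau$ preserves $\O(\MM_1)R$. This applies to the $R_i$, so $\tau e$ is reduced for $\nu_1$, with the same values as $e$. It also applies to the modules $\{\lambda:\nu(\lambda e_j)\geq\nu(e_i)\}$, which govern all comparisons in a reduced basis. So $\nu_1$ is $G$-invariant.

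Next, $X$ has a point adapted to $(\nu_1,e,\ur M)$. Condition (a) is unchanged, since the value groups agree. For (b), write a form over $\ur M$ as $\sum_t\beta_tQ_t$, where the $Q_t$ are over $M$ and the $\beta_t\in\ur M$ have residues linearly independent over $\k(M)$. These residues remain independent over $\k(\MM)$. So at a point $c$ of $\MM$, the form has valuation $\min_t\val(Q_t(c))$, and (b) for this form follows from (b) for the $Q_t$. The conditions are thus finitely satisfiable in $X(\MM)$.

\emph{Step 3: the conclusion.} Let $b$ be a tuple in $\K(B)$, and put $P_l=P_{l,b}$. Apply Lemma~\ref{generic} in $\MM_1$ over $G$ to get $c'$. If $\nu_1(P_l)=\infty$, both $P_l$ and $\sigma P_l$ vanish at $c'$. Write the other forms as $\lambda_lP_l^0$, using the same scalar for forms of the same value. By Lemma~\ref{approx}.1,
\[\rv((\sigma P_l)(c'))=\res(\sigma\lambda_l/\lambda_l)\cdot\rv(P_l(c')).\]
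So the valuations at $c'$ are unchanged by $\sigma$. If $P_l(c')$ and $P_{l'}(c')$ have the same finite valuation, then $\nu_1(P_l)=\nu_1(P_{l'})$, so $\lambda_l=\lambda_{l'}$. Hence the residues of quotients are unchanged too. Therefore $\phi(a_0,b,\zeta)\leftrightarrow\phi(a_0,\sigma b,\zeta)$ for all $\zeta$ in $\k(\MM_1)$. This proves the claim.

\medskip
It remains to prove (ii). Let $a\lind_AM$, and let $a'$ be a tuple in $\G(\MM)$ realizing $\tp_1(a/G\rho)$. By \eqref{transfer} and the claim, $a$ and $a'$ have the same type over $\K(M)\cup\k(\MM_1)$ in $\MM_1$. Apply Lemma~\ref{resol} with $D=\K(M)a$. We get $u$ and $u'$ in $\MM$ such that $\tp_1(au/M)=\tp_1(a'u'/M)$. By Lemma~\ref{easy}, the cuts $C$ and the values of $M(u)$ lie in $M$.

For a polynomial $F$ over $M$, we have $\rv(F(u))=g(a)$ for some map $g$ that is $M$-definable in $\MM_1$. This element lies in $\rv(M)\cdot\k(\MM_1)$. So $\rv(F(u'))=g(a')=g(a)=\rv(F(u))$. By (Q), $u'\equiv_Mu$ in $\MM$, and hence $a'\equiv_Ma$.
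\end{proof}

\begin{remark}
The last part of the proof only uses $\tp_1(a/G\rho)$. So (ii) is equivalent to linear domination over any set between $G$ and $A$ whose algebraic closure is $A$, which is the generality of \cite[Theorem~7.1]{CRV}. In (iii), that paper also allows $\acl_1(G)$-definable modules. This gives the same tuple $\rho$: such a module, if it carries a point of $\dcl_1(Ga)$, is defined over $\MM$ and algebraic over $A$, so it belongs to $G$.
\end{remark}

\section{Lifting tameness, and two examples}

We return to the hypotheses (S), (O) and (Q). It is noted in \cite[Remark~9.2]{CRV} that a generically stable type in $\Gamma/n\Gamma$ need not be residually dominated. New imaginaries of $\Gamma$ turn out to be the only obstruction.

\begin{corollary}\label{genst}
Let $a$ be a tuple of imaginaries. If $\Geq(Aa)\subseteq A$ and $\tp(a/A)$ has a global extension which is generically stable over $A$, then $\tp(a/A)$ is residually dominated. If the induced structure on $\k$ is stable, the converse holds, and $\tp(a/A)$ is then stably dominated.
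\end{corollary}

\begin{proof}
Morley sequences of a generically stable type are totally indiscernible. So its image in a definable family of cuts, which is linearly ordered, is a realized type. Hence it witnesses orthogonality to cuts, and Theorem~\ref{main} applies.

If $\k$ is stable, then $\Int_A$ is stable and stably embedded. Suppose $\Int_A(a)$ does not fork with $B$ over $A$. An $\acl(Aa)$-definable subspace $N$ of $\Lin_A$ is algebraic over $\Int_A(a)$. So its type over $\acl(AB)$ has an $A$-invariant global extension, and $N^{AB}=N^A$ as in Corollary~\ref{global}. Thus $a\lind_AB$. Residual domination therefore implies stable domination via $\Int_A(a)$. A stably dominated type over an algebraically closed set has a generically stable extension \cite[Section~2.2]{CRV}.
\end{proof}

The first example shows that $\Int_A$ cannot be replaced by $\Lin_A$ in Theorem~\ref{main}. The second shows that the theorem does not extend to all henselian fields of characteristic zero.

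\begin{example}\label{ex:PAC}
Let $\k$ be a pure pseudo algebraically closed field of characteristic zero with infinitely many square classes. Let $A$ be a model, and let $a\notin A$ be a square class. Since $a\in\Int_A$, its type is residually dominated. The class $a$ contains two elements algebraically independent over $\k(A)$, and $\k$ is algebraically bounded \cite{CH04}. So $\k\cap\acl(Aa)=\k(A)$. Hence $\Lin_A(a)\subseteq A$ and $a\lind_AAa$. Linear domination would force $a\in A$.
\end{example}

\begin{example}\label{ex:Cohen}
Let $k_0\preccurlyeq k_1$ be separably closed fields of characteristic $p$ and infinite imperfection degree, with $k_1$ sufficiently saturated and homogeneous. Let $A\subseteq M$ be the fraction fields of their Cohen rings. This extension is elementary, and (S) and (O) hold \cite{AJ}. By Cohen's structure theorem, every automorphism of $k_1$ over $k_0$ lifts to $M$ over $A$, with arbitrarily prescribed lifts on a relative $p$-basis.

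Choose $u,x\in\O(M)$ whose residues satisfy $\bar u\notin k_0k_1^p$ and $\bar x\notin\alg{k_0(\bar u)}$. Put $b=u-x^p$, and let $a$ be the class of $u$ in $\O/p^2$. This ring is an extension of $\k$ by $\k$, so definable maps from it to $\Geq$ have finite image. Hence $\tp(a/A)$ is orthogonal to $\Gamma$.

The lifting property shows that $\k\cap\acl(Aa)$ is algebraic over $k_0(\bar u)$, and that $\k\cap\acl(Ab)$ is algebraic over $k_0(\bar b)$. These two fields are free and regular over $k_0$, hence linearly disjoint. So $a\lind_AAb$. The lifting property also gives $a+p\equiv_{Ak_1}a$, and $\Int_A(a)\subseteq\dcl(Ak_1)$. However, $a-b=x^p$ is a $p$-th power in $\O/p^2$, while $x^p+p$ is not. So $\tp(a/A)$ is not residually dominated.
\end{example}

\end{document}
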